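\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\A}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\fH}{\mathfrak H}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathbb X}
\newcommand{\hh}{\mathsf h}
\newcommand{\bp}{\boldsymbol p}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\bk}{\boldsymbol k}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\out}{\mathrm{out}}
\newcommand{\one}{\mathbf 1}
\newcommand{\SL}{\mathrm{SL}(2,\C)}

\begin{document}
\title{The Bisognano-Wichmann property for arbitrary helicities, and its failure in split theories}
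\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Bisognano-Wichmann property holds in every asymptotically complete Haag-Kastler theory whose massless particles have finite helicity and whose massive particles have bounded spin at each mass. Half-integer and unbounded helicities and infinite multiplicities are allowed, and no mass gap is needed. For massless theories the condition is also necessary. We then disprove the expectation that the split property could replace these assumptions: there are additive, Poincar\'e covariant nets with energy nuclearity and the split property which violate the Bisognano-Wichmann property. One of them is asymptotically complete, and another satisfies wedge duality.
\end{abstract}

\section{Introduction}

The vacuum state equips the algebra of a spacelike wedge with a modular dynamics. For finite-component Wightman fields, Bisognano and Wichmann identified this dynamics with the boosts \cite{BW}. This Bisognano-Wichmann (B-W) property yields wedge duality and the algebraic CPT and spin-statistics theorems \cite{GL}. It does not follow from the Haag-Kastler axioms, because it is destroyed by tensoring a one-particle representation with a non-trivial unitary representation of the Lorentz group \cite{LMR,Mo}. It does follow from conformal covariance \cite{BGL}; see \cite{MNO} for a recent extension to groups whose spectrum condition refers to a generating cone. For the Poincar\'e group, two kinds of additional hypotheses have been considered.

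The first is a complete particle interpretation. Mund \cite{Mu01}, building on \cite{BE}, treated massive particles of finite multiplicity in the presence of a mass gap, including charges localized in spacelike cones. Dybalski and Morinelli \cite{DM} treated massless bosons transforming under a multiple of $U_0$, or of $U_h\oplus U_{-h}$ for one integer helicity $h$. They verified the modularity condition of Morinelli \cite{Mo} and left two questions open: half-integer helicities, and theories which are asymptotically complete only below a threshold.

The second is a restriction on phase space. The split property makes the covariant representation unique \cite{BGL} and excludes the counterexamples just mentioned. It has therefore been proposed as a sufficient condition for modular covariance and the B-W property, see \cite{GL}, the discussion in \cite{BDFS}, and \cite[Sect.~10.3]{LMR}. A related question about nuclearity and CPT is raised in \cite{BY}.

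In this paper we address both hypotheses. We prove the B-W property for asymptotically complete theories with any collection of finite helicities, possibly accompanied by massive particles of bounded spin. In the massless case this gives a necessary and sufficient condition. The modularity condition is false already for $U_{1/2}\oplus U_{-1/2}$, so we have to use the localization of states as well as the representation. We show that the only obstruction is a single operator, the \emph{transverse helicity}, which is a component of the Pauli-Lubanski vector and hence preserves localization.

We then construct nets with the split property for which the B-W property fails. They also show that completeness below a threshold is insufficient. The models are infinite-component free fields, as in \cite{OT}. Their two-point functions contain factors depending on a timelike vector, a device used in \cite{Yn,GY} to violate duality at the price of Lorentz covariance. We keep covariance by making this vector an index of the field, and we obtain nuclearity from an infinite tower of derivatives.

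Sect.~\ref{s:results} contains the framework and the results, and Sect.~\ref{s:prel} some preparations. One-particle nets are treated in Sect.~\ref{s:one} and scattering states in Sect.~\ref{s:scatt}. The counterexamples are built in Sect.~\ref{s:split}, with a Fock space estimate deferred to the Appendix.

\section{Framework and results}\label{s:results}

\subsection{Graded local nets}

\begin{definition}
A \textbf{graded local net} $(\A,U,\Omega)$ on a separable Hilbert space $\fH$ is an inclusion preserving map $\cO\mapsto\A(\cO)$ from double cones in $\R^{1+3}$ to von Neumann algebras, with the following properties.
\begin{enumerate}
\item \textbf{Covariance:} $U$ is a continuous unitary positive energy representation of $\R^4\rtimes\SL$, and $U(g)\A(\cO)U(g)^*=\A(g\cO)$.
\item \textbf{Vacuum:} the unit vector $\Omega$ is $U$-invariant, spans the translation invariant vectors, and is cyclic for $\bigcup_\cO\A(\cO)$.
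\item \textbf{Graded locality:} there is a self-adjoint unitary $\Gamma$ which fixes $\Omega$, commutes with $U$ and normalizes each $\A(\cO)$. With $Y:=(1+i\Gamma)/(1+i)$ one has $Y\A(\cO_1)Y^*\subset\A(\cO_2)'$ whenever $\cO_1\subset\cO_2'$.
\end{enumerate}
The net is \textbf{local} if $\Gamma=1$.
\end{definition}

Thus spacelike separated operators of definite parity anticommute if both are odd, and commute otherwise. For an open set $\mathcal U$, the algebra $\A(\mathcal U)$ is generated by the $\A(\cO)$ with $\cO\subset\mathcal U$. We write $U(x)=e^{iP\cdot x}$, $M=\sqrt{P\cdot P}$ and $E(e)=\one_{[0,e]}(P_0)$. The boosts along and rotations about the $k$-th axis, lifted to $\SL$, are $\lambda_k$ and $r_k$.

By covariance it is enough to consider the wedge $W:=\{x:x_3>|x_0|\}$. Let $\Delta$ be the modular operator of $(\A(W),\Omega)$. The \textbf{B-W property} states that
\begin{equation}\label{Z}
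Z(t):=\Delta^{it}\,U(\lambda_3(2\pi t))
\end{equation}
equals $1$ for all $t$. By Takesaki's theorem it implies (twisted) \textbf{wedge duality}, $\A(W)'=Y\A(W')Y^*$.

\subsection{Particles and asymptotic completeness}

For $m\ge0$ let $\fH_m:=\operatorname{Ran}\one_{\{m\}}(M)\cap\Omega^\perp$. The single-particle space is $\fH^{(1)}:=\bigoplus_m\fH_m$.

\begin{definition}\label{finite}
A representation of mass $m>0$ has \textbf{finite spin} if the spins occurring in it are bounded. A massless representation has finite spin if it is a direct sum of helicity representations $U_h$, $h\in\frac12\mathbb Z$; the helicities need not be bounded. Multiplicities are arbitrary in both cases.
\end{definition}

To treat all particles together, we define scattering states through three properties of the Haag-Ruelle operators. For a compact interval $I$ put
\[
\mathcal S_t(I,\varepsilon):=\{x:\ |x_0-t|<\varepsilon t,\ \operatorname{dist}(x_3,tI)<\varepsilon t\}.
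\]

\begin{definition}\label{AC}
A \textbf{creation family} with velocities in $I$ is a family $(A_t)_{t\ge1}$ of bounded operators, all even or all odd, such that:
\begin{enumerate}
\item[(C1)] $\|A_t\|$ is polynomially bounded, and the norm distance from $A_t$ to $\A(\mathcal S_t(I,\varepsilon))$ is $O(t^{-\infty})$ for each $\varepsilon>0$;
\item[(C2)] for some $c$ and all $e$, $A_tE(e)=E(e+c)A_tE(e)$ and $\sup_t\|A_tE(e)\|<\infty$;
\item[(C3)] $A_t\Omega$ converges to a vector in $\fH^{(1)}$ as $t\to\infty$.
\end{enumerate}
Let $\fH^\out$ be the closed span of $\Omega$ and of all weak limit points, as $t\to\infty$, of vectors $A_{1,t}\cdots A_{n,t}\Omega$ formed from creation families with pairwise disjoint intervals. The net is \textbf{asymptotically complete} if $\fH^\out=\fH$.
\end{definition}

The standard example, for any mass and either parity, is the time average over an interval of length $t^{\epsilon}$, $0<\epsilon<1$, of
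\begin{equation}\label{HR}
\int d^3x\,F(t,\bx)\,U(t,\bx)A(\eta)U(t,\bx)^*,\qquad A(\eta):=\int d^4x\,\eta(x)U(x)AU(x)^*.
\end{equation}
Here $A$ is local, $\hat\eta\in C_0^\infty(\{p_0>0\})$ with $\hat\eta(p):=\int\eta(x)e^{ip\cdot x}d^4x$, and $F$ is a positive frequency Klein-Gordon wave packet with momentum profile in $C_0^\infty(\R^3\setminus\{0\})$. Property (C1) comes from non-stationary phase and (C3) from the spectral theorem. The bound in (C2) comes from \cite{Bu90} for even $A$, and from the decay of anticommutators for odd $A$. Definition~\ref{AC} does not require the products to converge. Lemma~\ref{compare} shows that asymptotic completeness in the sense of \cite{DM} implies ours.

\begin{theorem}\label{main}
Let $(\A,U,\Omega)$ be a graded local net such that $U|_{\fH_m}$ has finite spin for each $m\geq 0$. Then $Z(t)=1$ on $\fH^\out$. If the net is asymptotically complete, it satisfies the B-W property and wedge duality.
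\end{theorem}
\begin{proof}
Combine Lemma~\ref{reduce}, Theorem~\ref{one} and Proposition~\ref{scatt}.
\end{proof}

\begin{corollary}\label{iff}
An asymptotically complete graded local net with only massless particles has the B-W property if and only if $U|_{\fH^{(1)}}$ has no infinite spin part.
\end{corollary}
\begin{proof}
Sufficiency is Theorem~\ref{main}. Necessity, which is essentially the result of \cite{LMR}, follows from Lemma~\ref{reduce} and Proposition~\ref{converse}.
\end{proof}

\subsection{Nuclearity and the split property}

A local net is \textbf{additive} if $\A(\cO)\subset\bigvee_i\A(\cO_i)$ whenever $\cO\subset\bigcup_i\cO_i$. Then $\Omega$ is cyclic for every $\A(\cO)$. The net is \textbf{split} if a type I factor lies between $\A(\cO_1)$ and $\A(\cO_2)$ whenever $\overline{\cO_1}\subset\cO_2$. It is \textbf{nuclear} if the maps
\[
\Theta_{\beta,\cO}:\A(\cO)\to\fH,\qquad A\mapsto e^{-\beta P_0}A\Omega\qquad(\beta>0)
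\]
are nuclear, with $\|\Theta_{\beta,\cO}\|_1\le e^{(\beta_0/\beta)^n}$ for small $\beta$ and constants $\beta_0,n$ that may depend on $\cO$. Additive nuclear nets are split \cite{BDF}; see also \cite[Sect.~2]{Fe}.

\begin{theorem}\label{counter}
There are local, additive, nuclear and split nets $\A_{\rm a}$, $\A_{\rm b}$, with $M\ge1$ on $\Omega^\perp$, which violate the B-W property. Moreover:
\begin{enumerate}
\item[(a)] $\A_{\rm a}$ is asymptotically complete and violates wedge duality;
\item[(b)] $\A_{\rm b}$ satisfies wedge duality, and the spectral measure of $P$ on $\Omega^\perp$ is absolutely continuous with respect to $d^4p$. In particular it has no particles.
\end{enumerate}
\end{theorem}

The proof is given in Sect.~\ref{s:split}. By (a), nuclearity cannot replace the spin condition in Theorem~\ref{main}. By (b), it cannot replace asymptotic completeness.

\begin{corollary}\label{threshold}
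There is a local, split, wedge dual net without the B-W property, in which the only particles are photons and every state of mass less than $1$ is a photon scattering state.
\end{corollary}
\begin{proof}
Tensor $\A_{\rm b}$ with the free Maxwell net, which is wedge dual and split \cite{BW,LMPR}. Both properties pass to tensor products, and $Z(t)$ factorizes. By (b), the vectors orthogonal to the photon Fock space have mass at least $1$ and absolutely continuous energy-momentum distribution.
\end{proof}

\section{Preliminaries}\label{s:prel}

\subsection{Asymptotic fields of massless bosons}

We recall the following facts from \cite{Bu77,AD}, as collected in \cite[Sects.~2.2, 3.1]{DM}. For a suitable class of smooth local operators $A$ and $f\in C^\infty(S^2)$, let $\bar A_t\{f\}$ be the smooth average of
\[
-2t'\int d\omega(\bn)f(\bn)\,\partial_0A(t',t'\bn)
\]
over $|t'-t|\le t^\epsilon$. As $t\to\infty$ it converges on vectors of bounded energy to an operator $A^\out\{f\}$. These operators generate from $\Omega$ a copy of the Fock space over $\fH_0$, on which translations act by second quantization. There $A^\out\{f\}$ is the sum of an annihilation operator and the creation operator of $f(\boldsymbol P/|\boldsymbol P|)\Phi_A$, where $\Phi_A$ is the projection of $A\Omega$ on $\fH_0$. The vectors $\Phi_A$ are total in $\fH_0$. In \cite{DM}, asymptotic completeness means that this Fock space is $\fH$.

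\begin{lemma}\label{compare}
This Fock space is contained in $\fH^\out$. Hence Theorem~\ref{main} contains the main theorem of \cite{DM}.
\end{lemma}
\begin{proof}
Put $A_t:=\bar A_t\{f\}(\eta)$, with $\eta$ as in \eqref{HR}. Its norm is $O(t)$. Since $\eta$ decays rapidly, (C1) holds for any interval containing $\{n_3:\bn\in\operatorname{supp}f\}$. The uniform boundedness principle gives $\sup_t\|\bar A_t\{f\}E(e)\|<\infty$, and $\hat\eta$ has compact support, so (C2) holds.

By dominated convergence, $A_tE(e)\to A^\out\{f\}(\eta)E(e)$ strongly. On the Fock space the smearing removes the annihilation part and leaves the creation operator of $\hat\eta(P)f(\boldsymbol P/|\boldsymbol P|)\Phi_A$. This gives (C3). By (C2), $A_{1,t}\cdots A_{n,t}\Omega$ converges to the corresponding symmetrized product vector. Those with disjoint intervals are total, because the configurations in which two momenta have the same value of $p_3/|\bp|$ form a closed null set.

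Finally, $M$ has no positive eigenvalue on the Fock space. The hypotheses of \cite{DM} therefore imply those of Theorem~\ref{main}.
\end{proof}

\subsection{Standard subspaces}

A closed real subspace $H$ of a complex Hilbert space is \emph{cyclic} if $H+iH$ is dense, and \emph{standard} if its symplectic complement $H'$ is cyclic as well. Then $\xi+i\eta\mapsto\xi-i\eta$ ($\xi,\eta\in H$) has a polar decomposition $J_H\Delta_H^{1/2}$, with $\Delta_H^{it}H=H$ and $\Delta_{H'}=\Delta_H^{-1}$. We use three facts, for which we refer to \cite{Lo}.
\begin{enumerate}
\item[(S1)] If $V$ is unitary, $\Delta_{VH}=V\Delta_HV^*$ and $J_{VH}=VJ_HV^*$. A bounded operator commuting with $J_H$ and all $\Delta_H^{it}$ maps $H$ into $H$.
\item[(S2)] A closed, cyclic, $\Delta_H^{it}$-invariant real subspace of $H$ equals $H$.
\item[(S3)] (Borchers' theorem \cite{Bo}.) Let $V(s)=e^{isQ}$ with $\pm Q\ge0$, and $V(s)H\subset H$ for $s\ge0$. Then $\Delta_H^{it}V(s)\Delta_H^{-it}=V(e^{\mp2\pi t}s)$ and $J_HV(s)J_H=V(-s)$.
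\end{enumerate}

\subsection{Nets of standard subspaces}

Let $U$ be a positive energy representation on a separable space $\cH$, commuting with a self-adjoint unitary $\Gamma$, and define $Y$ as before. A \textbf{net of subspaces} $(U,H)$ is an inclusion preserving, covariant family of closed, real, $\Gamma$-invariant subspaces $H(\cO)$ with total union, such that $YH(\cO_1)\subset H(\cO_2)'$ for $\cO_1\subset\cO_2'$. For open $\mathcal U$, let $H(\mathcal U)$ be the closed real span of the $H(\cO)$ with $\cO\subset\mathcal U$.

By positivity of the energy, a function $x\mapsto\langle\eta,U(x)\xi\rangle$ that vanishes on an open set vanishes identically. This Reeh-Schlieder argument shows that $H(\mathcal U)$ is cyclic for wedges and light cones. So $H(W)$ is standard. We denote its modular objects by $\Delta,J$, and define $Z$ and the B-W property by \eqref{Z}.

By (S1) and (S3), $\Delta^{it}$ acts on translations like $\lambda_3(-2\pi t)$, and $J$ acts like the reflection of $x_0$ and $x_3$. Writing $P_\perp=(P_1,P_2)$, we conclude:
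\begin{equation}\label{functions}
\text{real bounded Borel functions of $M$ and of $|P_\perp|$ map $H(W)$ into itself.}
\end{equation}
The next lemma is due to Morinelli \cite[Sect.~3]{Mo}. We repeat its short proof.

\begin{lemma}\label{flip}
$Z$ is a one-parameter group commuting with $\Gamma$, the translations, $U(\lambda_3)$ and $U(r_3)$. If it commutes with $U(r_1(\pi))$, then $Z=1$.
\end{lemma}
\begin{proof}
The first statement follows from (S1) and (S3). Let $K:=YH(W')\subset H(W)'$. By (S1), $\Delta_K=U(r_1(\pi))\Delta U(r_1(\pi))^*$. As $r_1(\pi)$ inverts $\lambda_3$, the hypothesis says that
\[
\Delta_K^{it}=\Delta^{it}U(\lambda_3(4\pi t)).
\]
Since $K$ is boost invariant, it is then $\Delta^{it}$-invariant, and (S2) gives $K=H(W)'$. Thus $\Delta_K=\Delta^{-1}$, and the displayed identity becomes $Z(2t)=1$.
\end{proof}

Call a double cone \emph{upright} if its axis is parallel to the time axis. Every compact subset of $W$ lies in an upright double cone with closure in $W$. Let
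\[
\cD:=\{\xi:\ \xi\text{ is a smooth vector for $U$, and }\xi\in H(\cO)\text{ for some }\cO\text{ with }\overline\cO\subset W\}.
\]
This real linear space is invariant under $U(\lambda_3)$. Translating slightly into $W$ and smoothing with real functions on the group shows that it is dense in $H(W)$. Taking difference quotients shows that it is invariant under the \emph{real} enveloping algebra of the Poincar\'e Lie algebra.

\begin{lemma}\label{reduce}
Let $(\A,U,\Omega)$ be a graded local net and $\Pi_m$ the projection on $\fH_m$. Then $H_m(\cO):=\overline{\Pi_m\A(\cO)_{\rm sa}\Omega}$ is a net of subspaces on $\fH_m$, and $\Delta_{H_m(W)}=\Delta|_{\fH_m}$.
\end{lemma}
\begin{proof}
$H(\cO):=\overline{\A(\cO)_{\rm sa}\Omega}$ is a net of subspaces on $\fH$. The double cones with closure in $W$ form a directed set and their algebras generate $\A(W)$. Hence $H(W)=\overline{\A(W)_{\rm sa}\Omega}$, whose modular operator is $\Delta$.

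The projections $\one_{\{m\}}(M)$ and $|\Omega\rangle\langle\Omega|$ commute with the modular objects of every wedge. So $\Pi_m$ maps each wedge subspace into itself, and reduces its modular operator. Graded locality of $H_m$ follows, because spacelike separated double cones are separated by a wedge.
\end{proof}

\section{Modularity and the transverse helicity}\label{s:one}

In this section $(U,H)$ is a net of subspaces, and $U$ has a single mass $m\ge0$ and no translation invariant vectors. The modularity condition of \cite{Mo} asks that $U(r_1(\pi))$ belong to the von Neumann algebra generated by the translations, $U(\lambda_3)$ and $U(r_3)$. It fails for $U_{1/2}\oplus U_{-1/2}$, whose summands are equivalent on the group generated by these transformations but become disjoint when $r_1(\pi)$ is added \cite[Sect.~6]{DM}. We first show that one further generator always suffices.

Put $p_*=(m,0,0,0)$ if $m>0$, and $p_*=(1,1,0,0)$ if $m=0$. By Mackey's theory, $U$ is induced from a unitary representation $D$ of the stabilizer of $p_*$ in $\SL$. It acts on functions on $\SL$ satisfying $\psi(gk)=D(k)^{-1}\psi(g)$ by
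\[
(U(x,g)\psi)(g')=e^{ix\cdot g'p_*}\,\psi(g^{-1}g').
\]
The stabilizer contains $r_1$, and we write $D(r_1(\alpha))=e^{i\alpha\mathsf j}$. Let
\[
\sigma(\theta,\varphi,\zeta):=\lambda_3(\theta)r_3(\varphi)\lambda_1(\zeta),
\]
where $\zeta>0$ if $m>0$, and $\zeta\in\R$ if $m=0$. With $\varphi$ taken modulo $2\pi$, the points $\sigma p_*$ parametrize the part $p_\perp\ne0$ of the mass shell, which has full measure. We define the self-adjoint \textbf{transverse helicity} $\hh$ by
\[
(\hh\psi)(\sigma):=\mathsf j\,\psi(\sigma).
\]
This is consistent for all real $\varphi$, as $r_3(2\pi)=r_1(2\pi)$ is central. The operator $\hh$ commutes with the translations, $U(\lambda_3)$ and $U(r_3)$.

\begin{proposition}\label{criterion}
$(U,H)$ has the B-W property if and only if $e^{i\pi\hh}$ commutes with $\Delta$.
\end{proposition}
\begin{proof}
Necessity holds because $\hh$ commutes with $U(\lambda_3)$. For sufficiency, fix $t$. Since $Z(t)$ commutes with translations, it acts on $\psi(\sigma)$ by a measurable family of operators $z(\theta,\varphi,\zeta)$. These commute with $D(r_3(2\pi))$, so the family is $2\pi$-periodic in $\varphi$. The groups $U(\lambda_3)$ and $U(r_3)$ shift $\theta$ and $\varphi$, so $z=z(\zeta)$ almost everywhere. By hypothesis $z(\zeta)$ commutes with $e^{i\pi\mathsf j}$.

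From $r_1(-\pi)\sigma(\theta,\varphi,\zeta)=\sigma(-\theta,-\varphi,\zeta)r_1(-\pi)$ we get
\[
(U(r_1(\pi))\psi)(\sigma(\theta,\varphi,\zeta))=e^{i\pi\mathsf j}\,\psi(\sigma(-\theta,-\varphi,\zeta)).
\]
Hence $Z(t)$ commutes with $U(r_1(\pi))$, and Lemma~\ref{flip} applies.
\end{proof}

Next we express $\hh$ by operations which preserve localization. In three spacetime dimensions, the locality of the Pauli-Lubanski scalar was used for a different purpose in \cite{Mu09}.

\begin{lemma}\label{PL}
Let $\kappa(p):=|p_\perp|(m^2+|p_\perp|^2)^{1/2}$. On smooth vectors, $i\kappa(P)\hh$ coincides with an element of the real enveloping algebra.
\end{lemma}
\begin{proof}
Put $n(p):=(p_3,0,0,p_0)$ and $n'(p):=(0,-p_2,p_1,0)$. Define $N(p)$ in the Lorentz Lie algebra by
\[
N(p)x:=\pm\big((n(p)\cdot x)\,n'(p)-(n'(p)\cdot x)\,n(p)\big).
\]
For $g$ in the group generated by $\lambda_3$ and $r_3$ we have $n(gp)=gn(p)$ and $n'(gp)=gn'(p)$, so $N(gp)=\operatorname{Ad}(g)N(p)$. At $p=\lambda_1(\zeta)p_*$ we have $n=p_0e_3$, $n'=p_1e_2$ and $p_0p_1=\kappa(p)$. With the appropriate sign, therefore, $N(p)=\kappa(p)N_*$ there, where $N_*$ generates $r_1$. As $\lambda_1$ commutes with $r_1$,
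\[
\operatorname{Ad}(\sigma^{-1})N(\sigma p_*)=\kappa(\sigma p_*)N_*.
\]
Expand $N(p)=\sum_a\pi_a(p)N_a$ in a real basis. The $\pi_a$ are real homogeneous quadratic polynomials, so $\pi_a(P)=-\pi_a(iP)$. Thus $R:=\sum_a\pi_a(P)\,dU(N_a)$ comes from the real enveloping algebra. A smooth vector $\psi$ is a smooth function on $\SL$, and with $p=\sigma p_*$,
\[
(R\psi)(\sigma)=\frac d{ds}\Big|_0\psi(e^{-sN(p)}\sigma)=\frac d{ds}\Big|_0\psi(\sigma e^{-s\kappa(p)N_*})=i\kappa(p)\,\mathsf j\,\psi(\sigma).\qedhere
\]
\end{proof}

\begin{theorem}\label{one}
If $U$ has finite spin, then $(U,H)$ has the B-W property.
\end{theorem}
\begin{proof}
Let $\cD_{\rm b}$ consist of the vectors of $\cD$ lying in a bounded spectral subspace of $\hh$. For $\xi\in\cD_{\rm b}$, Lemma~\ref{PL} gives $\kappa(P)^k(i\hh)^k\xi\in H(W)$ for all $k$. By \eqref{functions} we may apply $\kappa(P)^{-k}\one_{\{\kappa(P)>\varepsilon\}}$. Letting $\varepsilon\to0$ we find $(i\hh)^k\xi\in H(W)$. The exponential series converges on $\xi$, so $e^{\pm i\pi\hh}\xi\in H(W)$.

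If $\cD_{\rm b}$ is dense in $H(W)$, then $e^{i\pi\hh}H(W)=H(W)$, and we conclude by (S1) and Proposition~\ref{criterion}. For $m>0$ density is clear, since bounded spin makes $\hh$ bounded.

For $m=0$, $\hh$ equals $h$ on each summand $U_h$. Given $\xi\in\cD$, choose an upright $\cO$ with $\overline\cO\subset W$ and $\xi\in H(\cO)$. The rotations about the centre of $\cO$ give a representation $V$ of $\mathrm{SU}(2)$ preserving $H(\cO)$. The character $\chi_l$ of spin $l$ is real, so
\[
\xi_l:=(2l+1)\int_{\mathrm{SU}(2)}\chi_l(k)V(k)\xi\,dk\in\cD,\qquad \xi=\sum_l\xi_l.
\]
The restriction of $U_h$ to $\mathrm{SU}(2)$ is a multiple of the representation induced by the character $r_1(\alpha)\mapsto e^{ih\alpha}$. By Frobenius reciprocity it contains only spins $l\ge|h|$. Hence $\xi_l$ has $\hh$-spectrum in $[-l,l]$, and $\xi_l\in\cD_{\rm b}$.
\end{proof}

The converse for $m=0$ is due to Longo, Morinelli and Rehren \cite{LMR} when some $H(\cO)$ is cyclic. We give their dilation argument in a form which needs only that the union of the $H(\cO)$ is total.

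\begin{proposition}\label{converse}
If $m=0$ and $(U,H)$ has the B-W property, then $U$ has finite spin.
\end{proposition}
\begin{proof}
Let $C\ge0$ be minus the square of the Pauli-Lubanski vector. It is affiliated with the centre of the von Neumann algebra of $U$. On smooth vectors it is an element of the real enveloping algebra, homogeneous of degree two in $P$. We must show $C=0$.

The orthogonal complement of $(1+C)\cD$ is, by the Reeh-Schlieder argument, the orthogonal complement of $1+C$ applied to all smooth vectors of all $H(\cO)$. It is thus $U$-invariant. If it contains $\eta$, it contains $\one_{[0,k]}(C)\eta$, so $(1+C)\one_{[0,k]}(C)\eta\perp\cD$. Hence $\eta=0$. The subspace $(1+C)\cD\subset H(W)$ is therefore total, and it is boost invariant. By B-W and (S2) it is dense in $H(W)$. So $(1+C)^{-1}$, and with it each spectral projection of $C$, maps every wedge subspace into itself.

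Restricting to a spectral subspace of $C$, we may thus assume $0<a\le C\le b$, and have to prove $\cH=\{0\}$. Let $\xi_i\in H(\cO_i)$, where $\cO_1$ and $\cO_2$ are upright, centred on the time axis, and have closures in the open light cones $V_+$ and $V_-$. The function $\operatorname{Im}\langle Y\xi_2,U(x)\xi_1\rangle$ solves the wave equation and vanishes when $\cO_1+x\subset\cO_2'$. By Huygens' principle it vanishes at $x=0$. Thus $YH(V_-)\subset H(V_+)'$, and $H(V_+)$ is standard. By (S1) and (S3), its modular group commutes with Lorentz transformations and dilates $P$. It therefore dilates $C$, which contradicts $a\le C\le b$ unless $\cH=\{0\}$.
\end{proof}

\section{From one-particle states to scattering states}\label{s:scatt}

We return to a graded local net. The argument below is a variant of Mund's \cite{Mu01}, which was carried over to massless bosons in \cite{DM}. Property (C2) makes rates of convergence unnecessary.

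\begin{proposition}\label{scatt}
If $Z=1$ on $\fH^{(1)}$, then $Z=1$ on $\fH^\out$.
\end{proposition}
\begin{proof}
Fix $s$ and creation families $A_{1,t},\dots,A_{n,t}$ with disjoint intervals $I_k$. Put $B_{k,t}:=Z(s)A_{k,t}Z(s)^*$. By Lemma~\ref{flip}, $B_{k,t}$ satisfies (C2) and has the parity of $A_{k,t}$.

Suppose $I_k$ lies to the right of $I_l$. Choose $v$ between them and set $a_t=(t,0,0,vt)$. For small $\varepsilon$,
\[
\A(\mathcal S_t(I_k,\varepsilon))\subset\A(W+a_t),\qquad \A(\mathcal S_t(I_l,\varepsilon))\subset Y^*\A(W+a_t)'Y .
\]
Both algebras on the right are normalized by $Z(s)$, which normalizes $\A(W)$ and commutes with $\Gamma$ and the translations. By (C1), the graded commutator of $A_{k,t}$ or $B_{k,t}$ with $A_{l,t}$ or $B_{l,t}$ is therefore $O(t^{-\infty})$. Suppressing the index $t$, we get
\begin{align*}
(Z(s)-1)A_1\cdots A_n\Omega&=\sum_kB_1\cdots B_{k-1}(B_k-A_k)A_{k+1}\cdots A_n\Omega\\
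&=\sum_k\pm B_1\cdots B_{k-1}A_{k+1}\cdots A_n\,(Z(s)-1)A_k\Omega+O(t^{-\infty}).
\end{align*}
The vectors $(Z(s)-1)A_{k,t}\Omega$ have uniformly bounded energy, and tend to zero by (C3). By (C2) the whole expression tends to zero. Every weak limit point of $A_{1,t}\cdots A_{n,t}\Omega$ is thus fixed by $Z(s)$.
\end{proof}

\section{Split nets without the Bisognano-Wichmann property}\label{s:split}

Both nets of Theorem~\ref{counter} arise by second quantization. For a closed real subspace $K$, let $\mathcal R(K)$ be the von Neumann algebra on the symmetric Fock space generated by $e^{i\phi(\xi)}$, $\xi\in K$, where $\phi=a+a^*$. The map $\mathcal R$ is injective, takes closed spans to joins, and satisfies $\mathcal R(K)'=\mathcal R(K')$ \cite{Ar}. For standard $K$, the modular group of $\mathcal R(K)$ is the second quantization of $\Delta_K^{it}$ \cite{EO}.

\subsection{A tower of derivatives}

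Let $\X:=\{u\in\R^{1+3}:u\cdot u=1,\ u_0>0\}$ be hyperbolic space, with volume $du=d^3u/u_0$ and Laplace-Beltrami operator $L$. For $d\in\{3,4\}$ and $m\ge1$ let
\[
\Sigma_{d,m}:=\{p\in\R^{1+d}:p\cdot p=m^2,\ p_0>0\},
\]
with measure $d^dp/p_0$ and $L^2$-norm $\|\cdot\|_{d,m}$. We regard $\R^{1+3}$ as a subspace of $\R^{1+d}$, and $M$ always denotes the four-dimensional mass. For $d=4$ we consider only functions even in $p_4$. Then $L^2(\Sigma_{4,m})$ is the one-particle space of a generalized free field with $M=(m^2+p_4^2)^{1/2}$. In both cases the Fourier transforms $\hat g$ of real test functions on $\R^{1+3}$ define the usual scalar net $H_{\rm sc}$, which has the B-W property and wedge duality \cite{BW}.

On the space
\[
\widetilde\cH_{d,m}:=\bigoplus_{0\le j\le n<\infty}L^2(\Sigma_{d,m}\times\X)
\]
we let the Poincar\'e group act by $(U(x,\Lambda)\xi)_{nj}(p,u)=e^{ip\cdot x}\xi_{nj}(\Lambda^{-1}p,\Lambda^{-1}u)$. Let $\widetilde H(W)$ consist of the $\xi$ with $\xi_{nj}(\cdot,u)\in H_{\rm sc}(W)$ for all $n,j$ and almost all $u$, and likewise for other wedges. These subspaces are covariant, and $\widetilde H(W)'=\widetilde H(W')$. Their modular groups boost $p$ and \emph{leave $u$ fixed}.

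Let $\cG(\cO)$ be the space of real functions $f(x,u)$ of Gevrey class $2$ with compact support in $\cO\times\X$. Thus $|\partial^\alpha f|\le C^{|\alpha|+1}|\alpha|!^2$ for some $C$. These spaces are Poincar\'e covariant, dense in the test functions, and admit partitions of unity. With the Fourier transform taken in $x$, define $T=T_{d,m}$ by
\begin{equation}\label{T}
(Tf)_{nj}(p,u):=\frac{(iu\cdot p)^n}{n!^7}\,L^j\hat f(p,u),\qquad 0\le j\le n.
\end{equation}
Since $L$ has analytic coefficients, $|\partial_x^\alpha L^jf|\le C^{|\alpha|+2j+1}(|\alpha|+2j)!^2$ with a new $C$. As $p_0^{-2}$ is square integrable, $\|(Tf)_{nj}\|\le C^{n+1}(3n+2)!^2/n!^7$. Hence $Tf\in\widetilde\cH_{d,m}$.

The map $T$ intertwines the Poincar\'e actions. Each $(Tf)_{nj}(\cdot,u)$ is the Fourier transform of a real function supported in $\cO$. So the covariant family
\[
K_{d,m}(\cO):=\overline{T_{d,m}\cG(\cO)}
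\]
lies in the subspace $\widetilde H$ of any wedge containing $\cO$, and is therefore local.

\subsection{Phase space estimates}

In this subsection $\cO$ is fixed, and $c$ denotes constants depending only on $\cO$. The main point is (b) below. It says that a high derivative of a localized vector has very little weight at low energies, uniformly in the direction of differentiation.

\begin{lemma}\label{PW}
Let $g\in C_0^\infty(\cO)$ be real.
\begin{enumerate}
\item[(a)] If $p\in\C^{1+d}$ and $p\cdot p=m^2$, then $|\hat g(p)|\le c|p|^2e^{c|\operatorname{Im}p|}\|\hat g\|_{d,m}$.
\item[(b)] Let $u\in\X$ and $\hat g_n(p):=(iu\cdot p)^n\hat g(p)$. For $p\in\Sigma_{d,m}$,
\[
|\hat g_n(p)|\le\vartheta_n(p)\|\hat g_n\|_{d,m},\qquad\vartheta_n(p):=\min\{cp_0^2,\ 4^{-n}e^{cp_0^3}\}.
\]
\item[(c)] If $1\le m'\le m$, then $\|\hat g\|_{3,m'}\le e^{cm}\|\hat g\|_{4,m}$.
\end{enumerate}
\end{lemma}
\begin{proof}
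(a) Let $\cO\subset\{|x_0|+|\bx|<R\}$. Splitting $e^{ip_0x_0}$ into cosine and sine, we have $\hat g(p)=\hat a(\bp)+ip_0\hat b(\bp)$ on the complex mass shell. Here $a$ and $b$ are, up to signs, the Cauchy data of the Klein-Gordon solution generated by $g$. They are real and supported in the ball of radius $R$ in $\R^d$. By reality the cross term in $|\hat g|^2$ is odd in $\bp$, so
\begin{equation}\label{norm}
\|\hat g\|_{d,m}^2=\int\big(p_0^{-1}|\hat a|^2+p_0|\hat b|^2\big)\,d^dp .
\end{equation}
In particular $\|a\|_{H^{-1}}+\|b\|_{L^2}\le c\sqrt m\,\|\hat g\|_{d,m}$. Pair $a$ and $b$ with $e^{-i\bp\cdot\bx}$ times a fixed cutoff equal to $1$ on the ball. The claim follows, since $1\le m\le|p|$.

(b) The function $g_n=(-u\cdot\partial)^ng$ is real and supported in $\cO$, so (a) gives the first bound. For the second, choose $l=e_0\pm e_3$ with $u\cdot l\ge u_0$, and consider the null rotations
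\[
p(z):=p+z\big((l\cdot p)e_1-(e_1\cdot p)l\big)+\tfrac12z^2(l\cdot p)\,l,\qquad z\in\C.
\]
These points lie on the complex mass shell, and on $\Sigma_{d,m}$ for real $z$. From $p_0-|\bp|\ge1/(2p_0)$ we get
\begin{equation}\label{up}
l\cdot p\ge\frac1{2p_0},\qquad\frac{u_0}{2p_0}\le u\cdot p\le2u_0p_0 .
\end{equation}
The quadratic polynomial $u\cdot p(z)$ is positive on $\R$, so its roots are a pair $z_0,\bar z_0$. By \eqref{up},
\[
|z_0|^2=\frac{2\,u\cdot p}{(l\cdot p)(l\cdot u)}\le8p_0^2 .
\]
On the circle $|z|=9p_0\ge3|z_0|$ we thus have $|u\cdot p(z)|\ge4\,u\cdot p$ and $|p(z)|\le cp_0^3$. The maximum principle for $\hat g(p(z))$ and part (a) for $g_n$ give
\[
|\hat g_n(p)|\le(u\cdot p)^n\max_{|z|=9p_0}|\hat g(p(z))|\le4^{-n}\max_{|z|=9p_0}|\hat g_n(p(z))|\le4^{-n}e^{cp_0^3}\|\hat g_n\|_{d,m}.
\]

(c) Take $a,b$ for $d=4$. A point $(p_0,\bk)\in\Sigma_{3,m'}$ extends to the complexification of $\Sigma_{4,m}$ by $p_4=i(m^2-m'^2)^{1/2}$. The pairing used in (a), now in the variable $x_4$ alone, gives
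\[
|\hat a(\bk,p_4)|^2\le e^{cm}\int\frac{|\hat a(\bk,w)|^2}{1+|w|}dw,\qquad|\hat b(\bk,p_4)|^2\le e^{cm}\int|\hat b(\bk,w)|^2dw .
\]
The ratio $p_0/(1+\bk^2)^{1/2}$ lies in $[1,m]$ on $\Sigma_{3,m'}$, and in $[1,m(1+|w|)]$ at the point of $\Sigma_{4,m}$ over $(\bk,w)$. Now integrate $|\hat g|^2/p_0\le2(p_0^{-1}|\hat a|^2+p_0|\hat b|^2)$ over $\bk$ and compare with \eqref{norm}.
\end{proof}

Hilbert-Schmidt norms and singular values of maps on real subspaces will refer to the scalar product $\operatorname{Re}\langle\cdot,\cdot\rangle$.

\begin{proposition}\label{HS}
There is $q\ge2$, independent of $\cO$, $d$ and $m$, such that $P_0^{-q}$ restricted to $K_{d,m}(\cO)$ has Hilbert-Schmidt norm at most $c/m$.
\end{proposition}
\begin{proof}
As $\X$ is homogeneous and three-dimensional, the interior elliptic estimate and the Sobolev inequality give, by scaling,
\[
|h(u)|^2\le c\,r^{-3}\int_{B_r(u)}\big(|h|^2+|Lh|^2\big)\,du',\qquad0<r\le1,
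\]
for smooth $h$ and geodesic balls $B_r(u)$. Let $\xi=Tf$ with $f\in\cG(\cO)$. We apply this estimate to $h=L^j\hat f(p,\cdot)$ with $r=1/(n+1)$.

For $u'\in B_r(u)$, the ratios $u'\cdot p/u\cdot p$ and $u_0'/u_0$ lie in $[e^{-r},e^r]$. Together with \eqref{up} this gives $(u\cdot p)^n\le c\,(p_0/u_0)^2(u'\cdot p)^{n+2}$. Since $((n+2)!/n!)^{14}\le(n+2)^{28}$, we obtain
\begin{align*}
|\xi_{nj}(p,u)|^2&\le c\,(n+2)^{31}\frac{p_0^4}{u_0^4}\int_\X\big(|\xi_{n+2,j}(p,u')|^2+|\xi_{n+2,j+1}(p,u')|^2\big)\,du'\\
&\le c\,(n+2)^{31}\frac{p_0^4}{u_0^4}\,\vartheta_{n+2}(p)^2\,\|\xi\|^2=:b_n(p,u)\,\|\xi\|^2 .
\end{align*}
The second step is Lemma~\ref{PW}(b), applied for each $u'$.

The function $u_0^{-4}$ is integrable on $\X$, and $\vartheta_n(p)\le2^{-n}$ once $n\ge cp_0^3$. Therefore $\sum_n(n+1)\int b_n(p,u)\,du\le cp_0^N$ for an absolute constant $N$.

Take a real orthonormal basis $(\xi^k)$ of $K_{d,m}(\cO)$ inside $T\cG(\cO)$. Bessel's inequality for the real and imaginary parts of the evaluation functional gives $\sum_k|\xi^k_{nj}(p,u)|^2\le2b_n(p,u)$. For large $q$ it follows that
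\[
\sum_k\|P_0^{-q}\xi^k\|^2\le c\int p_0^{N-2q-1}d^dp\le c\,m^{-2}.\qedhere
\]
\end{proof}

Fix a real, continuous, compactly supported function $\gamma$ on $\R$ such that $\hat\gamma(\omega)(1+|\omega|)^q$ lies between two positive constants. To obtain one, multiply the inverse Fourier transform of $(1+\omega^2)^{-q/2}$ by a non-zero even test function with non-negative Fourier transform. For any covariant, inclusion preserving family of closed real subspaces,
\begin{equation}\label{gamma}
\hat\gamma(P_0)=\int\gamma(t)U(te_0)\,dt\quad\text{maps $K(\cO)$ into $K(\cO_1)$ for a larger $\cO_1$.}
\end{equation}

\begin{proposition}\label{nuclear}
Let $(U,K)$ be a net of cyclic subspaces with $\Gamma=1$ and $P_0\ge1$. If $P_0^{-q}$ is Hilbert-Schmidt on each $K(\cO)$, then $\cO\mapsto\mathcal R(K(\cO))$ is nuclear.
\end{proposition}

The proof is in the Appendix.

\subsection{Proof of Theorem~\ref{counter}}

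\noindent\textbf{The net $\A_{\rm a}$.} Let $K:=K_{3,1}$, and let $\cH\subset\widetilde\cH_{3,1}$ be the closed complex span of the $K(\cO)$. Put $\A_{\rm a}(\cO):=\mathcal R(K(\cO))$ on the Fock space over $\cH$. This is a local net with $M\geq1$ on $\Omega^\perp$. Partitions of unity in $x$ show that it is additive, and that each $K(\cO)$ is cyclic by the Reeh-Schlieder argument. By Propositions~\ref{HS} and \ref{nuclear} it is nuclear, hence split.

Suppose that it is wedge dual, so that $K(W)'=K(W')$ in $\cH$. Let $\Pi$ be the projection on $\cH$. Since $K(W)\subset\widetilde H(W)$,
\[
\Pi\widetilde H(W')\subset K(W)'=K(W')\subset\widetilde H(W').
\]
By (S1), the unitary $2\Pi-1$ commutes with the modular group of $\widetilde H(W')$. So $\cH$ is invariant under $\xi(p,u)\mapsto\xi(\lambda_3(t)p,u)$. But by \eqref{T}, every $\xi\in\cH$ satisfies $\xi_{10}=(iu\cdot p)\,\xi_{00}$. For $t\ne0$ we have $u\cdot\lambda_3(t)p\ne u\cdot p$ almost everywhere, so this forces $\xi_{00}=0$ for all $\xi\in\cH$, which is false. Wedge duality fails, and with it the B-W property.

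To prove asymptotic completeness, take $\xi\in K(\cO)$. In \eqref{HR}, with mass $1$ and no time average, insert the truncated field $\phi(\xi)\one_{[-t,t]}(\phi(\xi))\in\A_{\rm a}(\cO)$ for $A$. The resulting family satisfies (C1) and has bounded energy transfer. As $\phi(\xi)^kE(e)$ is bounded for all $k$, removing the truncation changes it by $O(t^{-\infty})$ on the range of $E(e)$.

Without truncation, \eqref{HR} is the $t$-independent creation operator $a^*(\tilde F(\boldsymbol P)\hat\eta(P)\xi)$, where $\tilde F$ is the suitably normalized profile of $F$. Hence (C2) and (C3) hold, and the products converge to product vectors in Fock space. Those with disjoint ranges of $p_3/p_0$ are total, as in Lemma~\ref{compare}.

\medskip
\noindent\textbf{The net $\A_{\rm b}$.} We use the towers $T_m:=T_{4,m}$ for $m=1,2,\dots$, and couple each one weakly to a component of a lighter one. Put
\[
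\cH:=\bigoplus_m\widetilde\cH_{4,m},\qquad K^0(\cO):=\bigoplus_mK_{4,m}(\cO),
\]
and let $\widetilde H(W)$ now denote the direct sum of the earlier wedge subspaces. By Proposition~\ref{HS}, $P_0^{-q}$ is Hilbert-Schmidt on $K^0(\cO)$.

The components of $\cH$ are labelled by triples $(m',n,j)$. Assign to each $m\ge2$ a triple $\nu(m)$ with $m'<m$, in such a way that every triple occurs infinitely often. Let $\varrho\,T_mf$ be the vector whose only non-zero component is
\[
(\varrho\,T_mf)_{\nu(m)}:=e^{-m^2}\one_{\{M<m\}}\hat f,
\]
and put $\varrho\,T_1f:=0$. Integrating Lemma~\ref{PW}(c) over $u$ and $p_4$ gives
\[
\|\varrho\,T_mf\|\le\delta_m\|T_mf\|,\qquad\delta_m:=e^{cm-m^2},\quad f\in\cG(\cO).
\]
So $\varrho$ is well defined, intertwines the Poincar\'e actions, and extends to a bounded real linear map on each $K^0(\cO)$.

Moreover, $1+\varrho$ is bounded below on $K^0(\cO)$. To see this, choose $m_0$ with $\sum_{m>m_0}\delta_m\le\frac12$, and let $y=(1+\varrho)x$. Since $\varrho$ strictly lowers $m$, the part of $x$ with $m>m_0$ has norm at most $2\|y\|$. The finitely many remaining parts are bounded by $c\|y\|$, by downward induction on $m$.

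Define $K(\cO):=(1+\varrho)K^0(\cO)$ and $\A_{\rm b}(\cO):=\mathcal R(K(\cO))$. Then $K(\cO)$ is the closed span of the vectors $(1+\varrho)T_mf$, $f\in\cG(\cO)$, so $K$ is covariant and additive. By \eqref{functions} for the scalar net, $K(W)\subset\widetilde H(W)$. Thus $K$ is a local net of subspaces on its closed complex span.

We claim that $K(W)=\widetilde H(W)$. Let $f\in\cG(\cO)$ with $\cO\subset W$. By \eqref{functions} for $K$, the space $K(W)$ contains
\[
\one_{\{M<m\}}(1+\varrho)T_mf=\varrho\,T_mf .
\]
Multiply by $e^{m^2}$ and let $m\to\infty$ with $\nu(m)=\nu$ fixed. We see that $K(W)$ contains the vector with $\hat f$ in the component $\nu$ and zero elsewhere. Such vectors span a dense subspace of $\widetilde H(W)$, which proves the claim.

Consequently $K$ spans $\cH$, and $\A_{\rm b}$ is wedge dual. The modular group of $K(W)$ fixes $u$ while $U(\lambda_3)$ moves it, so the B-W property fails.

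By \eqref{gamma}, on $K(\cO)$ we have $\hat\gamma(P_0)=(1+\varrho)\hat\gamma(P_0)(1+\varrho)^{-1}$, which is Hilbert-Schmidt. Hence so is $P_0^{-q}$. Each $K(\cO)$ is cyclic by additivity. Proposition~\ref{nuclear} now shows that $\A_{\rm b}$ is nuclear, and so split. Finally, on $\cH$ we have $M\geq1$ and the spectral measure of $P$ is absolutely continuous. Both properties pass to tensor powers.\hfill$\square$

\section{Conclusion and outlook}

For asymptotically complete massless theories, infinite spin is the only obstruction to the B-W property. Massive particles of bounded spin may be added, without a mass gap. In contrast, nuclearity and the split property imply neither wedge duality nor, given wedge duality, the B-W property. Since modular covariance together with the split property implies the B-W property \cite{BGL}, they do not imply modular covariance either.

We have not decided whether the split property suffices for nets that satisfy Haag duality for \emph{double cones}. This seems the natural surviving form of the conjecture.

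For theories such as QED, Corollary~\ref{threshold} shows that some assumption must link the particles to the states above the threshold. The following one is sufficient. Suppose that the particles have finite spin, and that no proper von Neumann subalgebra $\mathcal N\subset\A(W)$ invariant under the modular group satisfies $\fH^{(1)}\subset\overline{\mathcal N\Omega}$. Take for $\mathcal N$ the fixed points of $\operatorname{Ad}Z$. By the mean ergodic theorem, $\overline{\mathcal N\Omega}$ is the space of $Z$-invariant vectors, which contains $\fH^{(1)}$ by Theorem~\ref{one}. Hence $\mathcal N=\A(W)$ and $Z=1$. It would be interesting to derive this generation property from the interaction of photons with charged matter.

\appendix
\section{Proof of Proposition~\ref{nuclear}}

We expand $\Theta_{\beta,\cO}$ in multiple commutators, in the spirit of Buchholz and Wichmann \cite{BuW}. It suffices to treat $0<\beta\le1$. Let $Q$ be the real orthogonal projection on $K(\cO)$, and let $X:=e^{-\beta P_0}$ on the one-particle space.

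By \eqref{gamma}, $\hat\gamma(P_0)^4Q$ is a product of four Hilbert-Schmidt maps, so its singular values are $O(k^{-2})$. Those of $XQ$ therefore satisfy $s_k\le c\beta^{-4q}k^{-2}$. Let $v_k$ be the corresponding singular vectors in the range of $XQ$. Apply the complex Gram-Schmidt procedure to them, omitting dependent vectors. As $K(\cO)$ is cyclic, this yields an orthonormal basis $(e_k)$. Both $e_k$ and $ie_k$ are orthogonal to $v_1,\dots,v_{k-1}$. Hence, with $t(y):=\|Qy\|+\|Qiy\|$,
\[
t_k:=t(Xe_k)\le2s_k .
\]

We have $a(y)=\frac12(\phi(y)+i\phi(iy))$. Put
\[
b(y):=\tfrac12\big(\phi(-iQiy)+i\phi(iQy)\big).
\]
For $\xi\in K(\cO)$, the commutators of $a(y)$ and of $b(y)$ with $e^{i\phi(\xi)}$ are the same multiple of $e^{i\phi(\xi)}$. So for a finite linear combination $A$ of these Weyl operators,
\begin{equation}\label{comm}
a(y_1)\cdots a(y_n)A\Omega=[b(y_1),[\dots,[b(y_n),A]\dots]]\,\Omega .
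\end{equation}
On vectors with at most $n$ particles, $b(y)$ and $b(y)^*$ are bounded by $t(y)\sqrt{n+1}$.

Let $e_\alpha=(\alpha!)^{-1/2}\prod_ka^*(e_k)^{\alpha_k}\Omega$ be the occupation number basis. Given $k_0$, split $\alpha=\alpha'+\alpha''$ into the parts with $k\le k_0$ and $k>k_0$, of lengths $n'$ and $n''$. Then
\[
\langle e_\alpha,\Theta_{\beta,\cO}(A)\rangle=(\alpha''!)^{-1/2}\Big\langle e^{-\beta P_0}e_{\alpha'},\ \prod_{k>k_0}a(Xe_k)^{\alpha_k}A\Omega\Big\rangle .
\]
Expand \eqref{comm} into $2^{n''}$ terms. A term with $r$ factors to the left of $A$ contributes to the scalar product at most
\[
\|A\|\,e^{-\beta n'}\Big(\frac{(n'+r)!\,(n''-r)!}{n'!}\Big)^{1/2}\prod_{k>k_0}t_k^{\alpha_k}.
\]
We use $(n'+r)!(n''-r)!\le(n'+n'')!$ and
\[
\binom{n'+n''}{n'}\le(1+\beta)^{n'}(1+\beta^{-1})^{n''}\le e^{\beta n'}(2/\beta)^{n''}.
\]
With $\tau_k:=2t_k\sqrt{2/\beta}$, and since $n''!/\alpha''!\ge1$, this gives
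\[
|\langle e_\alpha,\Theta_{\beta,\cO}(A)\rangle|\le\|A\|\,e^{-\beta n'/2}\,\frac{n''!}{\alpha''!}\prod_{k>k_0}\tau_k^{\alpha_k}.
\]
By Kaplansky's density theorem the bound extends to all $A\in\mathcal R(K(\cO))$.

Choose $k_0\le c\beta^{-4q-1/2}$ such that $\sum_{k>k_0}\tau_k\le\frac12$. Summing over $\alpha$ with the multinomial theorem, we arrive at
\[
\|\Theta_{\beta,\cO}\|_1\le2\,(1-e^{-\beta/2})^{-k_0}\le\exp\big(c\beta^{-4q-1}\big).
\]
This is the required bound.\hfill$\square$

\begin{thebibliography}{99}
\small
\bibitem{AD} S.~Alazzawi, W.~Dybalski, \emph{Compton scattering in the Buchholz-Roberts framework of relativistic QED}, Lett. Math. Phys. 107 (2017) 81.
\bibitem{Ar} H.~Araki, \emph{A lattice of von Neumann algebras associated with the quantum theory of a free Bose field}, J. Math. Phys. 4 (1963) 1343.
\bibitem{BW} J.J.~Bisognano, E.H.~Wichmann, \emph{On the duality condition for quantum fields}, J. Math. Phys. 17 (1976) 303.
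\bibitem{Bo} H.-J.~Borchers, \emph{The CPT-theorem in two-dimensional theories of local observables}, Commun. Math. Phys. 143 (1992) 315.
\bibitem{BY} H.-J.~Borchers, J.~Yngvason, \emph{On the PCT-theorem in the theory of local observables}, arXiv:math-ph/0012020.
\bibitem{BGL} R.~Brunetti, D.~Guido, R.~Longo, \emph{Modular structure and duality in conformal quantum field theory}, Commun. Math. Phys. 156 (1993) 201.
\bibitem{Bu77} D.~Buchholz, \emph{Collision theory for massless bosons}, Commun. Math. Phys. 52 (1977) 147.
\bibitem{Bu90} D.~Buchholz, \emph{Harmonic analysis of local operators}, Commun. Math. Phys. 129 (1990) 631.
\bibitem{BDF} D.~Buchholz, C.~D'Antoni, K.~Fredenhagen, \emph{The universal structure of local algebras}, Commun. Math. Phys. 111 (1987) 123.
\bibitem{BDFS} D.~Buchholz, O.~Dreyer, M.~Florig, S.J.~Summers, \emph{Geometric modular action and spacetime symmetry groups}, arXiv:math-ph/9805026.
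\bibitem{BE} D.~Buchholz, H.~Epstein, \emph{Spin and statistics of quantum topological charges}, Fizika 17 (1985) 329.
\bibitem{BuW} D.~Buchholz, E.H.~Wichmann, \emph{Causal independence and the energy-level density of states in local quantum field theory}, Commun. Math. Phys. 106 (1986) 321.
\bibitem{DM} W.~Dybalski, V.~Morinelli, \emph{The Bisognano-Wichmann property for asymptotically complete massless QFT}, arXiv:1909.12809.
\bibitem{EO} J.-P.~Eckmann, K.~Osterwalder, \emph{An application of Tomita's theory of modular Hilbert algebras: duality for free Bose fields}, J. Funct. Anal. 13 (1973) 1.
\bibitem{Fe} C.J.~Fewster, \emph{The split property for quantum field theories in flat and curved spacetimes}, arXiv:1601.06936.
\bibitem{GY} J.~Gaier, J.~Yngvason, \emph{Geometric modular action, wedge duality and Lorentz covariance are equivalent for generalized free fields}, arXiv:math-ph/9910032.
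\bibitem{GL} D.~Guido, R.~Longo, \emph{An algebraic spin and statistics theorem}, Commun. Math. Phys. 172 (1995) 517.
\bibitem{Lo} R.~Longo, \emph{Real Hilbert subspaces, modular theory, $SL(2,\R)$ and CFT}, in: Von Neumann Algebras in Sibiu, Theta, 2008, 33--91.
\bibitem{LMPR} R.~Longo, V.~Morinelli, F.~Preta, K.-H.~Rehren, \emph{Split property for free massless finite helicity fields}, arXiv:1806.04967.
\bibitem{LMR} R.~Longo, V.~Morinelli, K.-H.~Rehren, \emph{Where infinite spin particles are localizable}, arXiv:1505.01759.
\bibitem{Mo} V.~Morinelli, \emph{The Bisognano-Wichmann property on nets of standard subspaces, some sufficient conditions}, arXiv:1703.06831.
\bibitem{MNO} V.~Morinelli, K.-H.~Neeb, G.~\'Olafsson, \emph{Orthogonal pairs of Euler elements II: Geometric Bisognano-Wichmann and spin-statistics theorems}, arXiv:2603.26390.
\bibitem{Mu01} J.~Mund, \emph{The Bisognano-Wichmann theorem for massive theories}, Ann. Henri Poincar\'e 2 (2001) 907.
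\bibitem{Mu09} J.~Mund, \emph{The spin-statistics theorem for anyons and plektons in $d=2+1$}, arXiv:0801.3621.
\bibitem{OT} A.I.~Oksak, I.T.~Todorov, \emph{Invalidity of TCP-theorem for infinite-component fields}, Commun. Math. Phys. 11 (1968) 125.
\bibitem{Yn} J.~Yngvason, \emph{A note on essential duality}, Lett. Math. Phys. 31 (1994) 127.
\end{thebibliography}

\end{document}
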